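\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Continuation of the grid zeta function]
{Continuing the zeta function of the infinite grid by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clair proved that the Ihara zeta function of the infinite square grid
continues analytically to an infinite sheeted cover of a finitely punctured
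plane. His proof goes through elliptic integrals, theta functions and the
modular group. This paper gives a short proof with no special functions. One
integration by parts produces a linear differential system whose coefficients
display the singular points.

The surface obtained is the smallest possible one, and it carries the
functional equation. We also prove that the zeta function has infinitely many
distinct values over every nonzero point of its domain.
\end{abstract}

\maketitle

\section{Introduction}

The Ihara zeta function of a graph is an Euler product over its prime cycles.
When the graph is finite, a determinant formula shows that the product is a
rational function; see Terras~\cite{terras}. Clair and
Mokhtari-Sharghi~\cite{cms} carried both the product and the determinant
formula over to infinite periodic graphs. There the determinant is the
exponential of an integral, and continuous spectrum can confine the formula to
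a bounded region. One then has to ask whether the function goes any further.

Clair~\cite{clair} answered this for the square grid. He evaluates the
logarithmic derivative of the determinant as an elliptic integral, and converts
it to theta functions with two identities of Jacobi. He then builds a Riemann
surface as a fiber product, using the modular covering of $\C-\{0,\pm1\}$ and
a fundamental domain for it. The integral from which he starts has since been
derived in other ways~\cite{kks}, but we know of no other written proof of the
continuation theorem.

The closest related work concerns Mahler measures and lattice Green functions,
where essentially the same integral is known in modular and hypergeometric
form~\cite{rv,guttmann,gr}. Green functions of free abelian groups satisfy
linear differential equations, and so continue outside some finite
set~\cite{bg,dl}. From this literature one could assemble a second proof: count
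the closed walks on the grid, recognize a hypergeometric series, take its
differential equation and monodromy, change variables, and integrate back to
the determinant.

The proof given here keeps the classical idea of continuing by a differential
equation, but needs none of those steps, because the integral is never
evaluated or expanded. Theorem~\ref{thm:system} obtains a linear system for the
logarithm of the determinant itself, in the original variable, from one
integration by parts. Lemma~\ref{lem:jump} finds infinitely many branches by
observing that the jump of the logarithm across a slit is an area. Clair's
theorem follows at once, and is stated as Theorem~\ref{thm:extends}. Beyond
the determinant formula and basic complex analysis, the only tool is the
existence theorem for linear differential equations.

Section~\ref{sec:applications} is not needed for that proof. It shows that the
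zeta function has infinitely many values at each point. This is asserted
in~\cite{clair}, where the argument counts the sheets of the cover but does not
compare the values on them. The section also recovers Clair's functional
equation and his explicit formula.

\section{Basic definitions and known results}

The grid is the graph with vertex set $\Z^2$ and an edge between each pair of
points at distance one. A prime cycle is an oriented closed path, taken up to
cyclic shift, which never backtracks and is not a power of a shorter one.

\begin{Def}
For small $u$, the \emph{zeta function} of the grid is
\[ Z(u)=\prod_{\gamma}\bigl(1-u^{\ell(\gamma)}\bigr)^{-1}, \]
where $\gamma$ runs over prime cycles modulo translation and $\ell$ is length.
\end{Def}

Let $A$ be the adjacency operator on $l^2(\Z^2)$, and let $\Tr$ denote the
diagonal entry of a translation invariant operator. For the grid, the
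determinant formula~\cite{cms,gil} states that for small $u$,
\begin{equation}\label{eq:ihara}
  Z(u)^{-1}=(1-u^2)\exp\Tr\log(1-uA+3u^2),
\end{equation}
with the logarithm given by its power series. This is also the starting point
of~\cite{clair}. As in that paper, put
\begin{align*}
 \Omega&=\bigl\{\abs{u}<\tfrac1{\sqrt3}\bigr\}
      -\bigl([-1,-\tfrac13]\cup[\tfrac13,1]\bigr),\\
 Y&=\C-\bigl\{\pm\tfrac13,\ \pm\tfrac1{\sqrt3},\ \pm\tfrac{i}{\sqrt3},\
      \pm1\bigr\},\qquad Y_0=Y-\{0\}.
\end{align*}
The points $\pm1/\sqrt3$ will turn out to be regular, so we also use
\[ V=Y_0\cup\bigl\{\pm\tfrac1{\sqrt3}\bigr\}
    =\C-\bigl\{0,\ \pm\tfrac13,\ \pm\tfrac{i}{\sqrt3},\ \pm1\bigr\}. \]

We need two textbook facts~\cite[\S\S6, 7, 11]{forster}. First, if a matrix $B$
and a vector $b$ are holomorphic on a disk, then $y'=By+b$ has exactly one
holomorphic solution on that disk with a prescribed value at a given point.
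Second, the germs of holomorphic functions at points of $\C$ form a Hausdorff
space, in which the germs of any one function on an open set form an open
subset. The projection $\Pi$ of a germ to its base point is a local
homeomorphism, which supplies complex charts, and paths in this space are
analytic continuations.

\section{A differential system for the grid zeta function}

\subsection{The torus integral}
Write $\avg{\,\cdot\,}$ for the mean over $(s,t)\in[-\pi,\pi]^2$, and set
\[ a=2\cos s+2\cos t,\qquad p=1+3u^2,\qquad \Delta=p-ua. \]
The Fourier transform turns $A$ into multiplication by $a$ and $\Tr$ into the
mean. So~\eqref{eq:ihara} reads
\begin{equation}\label{eq:Z}
   Z(u)=\frac{e^{-f_0(u)}}{1-u^2},\qquad f_0=\avg{\log\Delta}.
\end{equation}
For $u=x+iy$ we have
\begin{equation}\label{eq:im}
   \im\Delta=y(6x-a).
\end{equation}
Suppose that $u\in\Omega$ and $\Delta$ is real. Either $a=6x$, and then
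$\Delta=1-3\abs u^2>0$, or $u$ is real, and then
$\Delta\ge(1-\abs u)(1-3\abs u)>0$. Thus $\Delta\notin(-\infty,0]$. With the
principal logarithm, \eqref{eq:Z} therefore defines $Z$ holomorphically on all
of $\Omega$.

\subsection{Integration by parts}
We look for a finite family of integrals that contains $f_0$ and is closed
under differentiation. This strategy is standard for Feynman
integrals~\cite{kotikov}. The identity~\eqref{eq:parts} that does the work is a
form of Vohwinkel's relation for lattice Green functions, used by L\"uscher and
Weisz~\cite{lw}.

With $c=(1,\ \cos s,\ \cos s\cos t)$, define column vectors, holomorphic on
$\Omega$, by
\[ f=(f_0,f_1,f_2)=\avg{c\log\Delta},\qquad r=(r_0,r_1,r_2)=\avg{c/\Delta}. \]
Let $e_0=(1,0,0)$, $N=\diag(0,1,2)$, and
\[ T=\begin{pmatrix}0&4&0\\2&0&2\\0&4&0\end{pmatrix}. \]

\begin{Thm}\label{thm:system}
On $\Omega-\{0\}$,
\begin{equation}\label{eq:system}
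   uf'=e_0+(3u^2-1)(p-uT)^{-1}(e_0+Nf).
\end{equation}
Consequently $f$ continues analytically along every path in $V$ that starts
in $\Omega$, and each germ so obtained extends to any disk in $V$ containing
its base point.
\end{Thm}

\begin{proof}
Since $u\,\partial_u\Delta=\Delta+3u^2-1$ and $\avg c=e_0$,
\begin{equation}\label{eq:deriv}
   uf'=e_0+(3u^2-1)r.
\end{equation}
Since $\partial_s\log\Delta=2u\sin s/\Delta$, integration by parts in $s$ gives
\begin{equation}\label{eq:parts}
  \avg{\phi\cos s\,\log\Delta}=2u\avg{\phi\,(\cos^2s-1)/\Delta}
  \qquad\text{for $\phi=1$ and $\phi=\cos t$}.
\end{equation}
That is, $2u\avg{\cos^2s/\Delta}=2ur_0+f_1$ and
$2u\avg{\cos^2s\cos t/\Delta}=2ur_1+f_2$.
Now take the mean of the identity $c=c\,(p-2u\cos s-2u\cos t)/\Delta$. By the
symmetry between $s$ and $t$, its three components are
\begin{align*}
 1&=pr_0-4ur_1,\\
 0&=pr_1-(2ur_0+f_1)-2ur_2,\\
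 0&=pr_2-2(2ur_1+f_2).
\end{align*}
These say that $(p-uT)r=e_0+Nf$. The determinant
\[ \det(p-uT)=p(p^2-16u^2)=(1+3u^2)(1-u^2)(1-9u^2) \]
has no zero in $V$, so we may solve for $r$ and substitute
in~\eqref{eq:deriv}. This proves~\eqref{eq:system}. After division by $u$ it is
a linear system with coefficients holomorphic on $V$. Its local solutions
therefore extend over every disk in $V$, and hence along every path.
\end{proof}

\begin{Remark*}
The quotient of the grid by $2\Z\times2\Z$ is a square with doubled edges. The
matrix $T$ is its adjacency operator, acting on functions symmetric in the two
coordinates. So the nonzero points omitted from $V$ are the poles of the zeta
function of this four vertex graph.
\end{Remark*}

\section{Analytic continuation}

A \emph{branch} of $f_0$ or of $Z$ is a germ obtained by continuing that
function along a path in $V$ that starts in $\Omega$. By~\eqref{eq:Z} and
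Theorem~\ref{thm:system}, the branches of $Z$ are the germs $e^{-h}/(1-u^2)$
with $h$ a branch of $f_0$.

\subsection{The jump across the slit}
The boundary values of a logarithmic potential record the distribution function
of its measure, a fact familiar from the Thouless formula~\cite{thouless}. To
use it, put $w=1-(3u+u^{-1})/4$, so that
\[ \Delta=4u\bigl(\sin^2\tfrac s2+\sin^2\tfrac t2-w\bigr). \]
On the interval $J=(\frac13,\frac1{\sqrt3})$ we have $0<w<1$. For $u\in J$, the
substitution $\sin\frac s2=\alpha\sqrt w$, $\sin\frac t2=\beta\sqrt w$ shows
that the fraction of the torus on which $\Delta<0$ is
\begin{equation}\label{eq:nu}
  \nu(u)=\frac1{\pi^2}\iint_{\alpha^2+\beta^2<1}
   \frac{w\,d\alpha\,d\beta}{\sqrt{1-w\alpha^2}\,\sqrt{1-w\beta^2}}.
\end{equation}
With principal square roots, this formula defines a holomorphic function on
\[ W=\{u\ne0 \mid w(u)\notin[1,\infty)\}, \]
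a set containing the right half plane. It is not constant on that half plane,
since $\nu(\frac13)=0$ and $\nu>0$ on $J$.

\begin{Lemma}\label{lem:jump}
There is a germ $h$ at $u=\frac12$ such that $h+2\pi i n\nu$ is a branch of
$f_0$ for every integer $n\ge0$.
\end{Lemma}

\begin{proof}
The open disk with diameter $J$ lies in $V$, and its upper and lower halves lie
in $\Omega$. By Theorem~\ref{thm:system}, $f_0$ extends from these halves to
functions $f_+$ and $f_-$ on the whole disk. They are complex conjugates on
$J$, since $f_0(\bar u)=\overline{f_0(u)}$.

Fix $x\in J$ and let $u=x+iy$ with $y\downarrow0$. At points $(s,t)$ where
$\Delta(x)>0$, we have $\arg\Delta(u)\to0$. Where $\Delta(x)<0$, we have
$a>3x+x^{-1}>6x$, so $\arg\Delta(u)\to-\pi$ by~\eqref{eq:im}. The remaining
points have measure zero. Bounded convergence gives $\im f_+(x)=-\pi\nu(x)$.
Hence $f_-=f_++2\pi i\nu$ on $J$, and so on the disk.

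The circle $\abs{u-\frac13}=\frac16$ lies in $\Omega$ except for the point
$\frac12$. One counterclockwise turn around it takes $f_+$ to
$f_-=f_++2\pi i\nu$, and leaves $\nu$ unchanged. Let $h$ be the germ of $f_+$,
and make $n$ turns.
\end{proof}

\subsection{The extended zeta function}
We can now prove the main theorem of~\cite{clair}. The last sentence of the
statement is an addition. It says that no sheet is redundant.

\begin{Thm}\label{thm:extends}
There are a connected Riemann surface $S$, a holomorphic map $\Pi:S\to Y$, an
open set $\tilde\Omega\subset S$ mapped biholomorphically onto $\Omega$, and a
holomorphic function $\tilde Z$ on $S$, such that $\tilde Z=Z\circ\Pi$ on
$\tilde\Omega$. The fiber over $0$ is a single point. On its complement $S_0$,
the map $\Pi:S_0\to Y_0$ is a covering of infinite degree. Different points of
a fiber determine different germs of $\tilde Z\circ\Pi^{-1}$.
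\end{Thm}

\begin{proof}
Let $\B$ be the set of all branches of $Z$. It is a path component of the space
of germs over $V$. If $U\subset V$ is a disk, then by Theorem~\ref{thm:system}
every branch at a point of $U$ extends to $U$. The germs of one extension form
an open set mapped homeomorphically onto $U$, and two such sets are equal or
disjoint by the identity theorem. So $\Pi:\B\to V$ is a covering. By
Lemma~\ref{lem:jump}, its fiber over $\frac12$ contains the germs
\begin{equation}\label{eq:branches}
   \frac{e^{-h}}{1-u^2}\,e^{-2\pi i n\nu},\qquad n=0,1,2,\dotsc.
\end{equation}
These are distinct because $\nu$ is not constant, so the degree is infinite.

Let $S_0$ be the part of $\B$ over $Y_0$. It is still connected, since only a
closed discrete set has been removed. Let $\tilde\Omega$ be the set of germs of
$Z$ at the points of $\Omega$. Then $S=S_0\cup\tilde\Omega$ is a connected open
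set of germs, consisting of $S_0$ and one germ at $0$. Define $\tilde Z(\sigma)$
to be the value of the germ $\sigma$ at its base point. In the chart $\Pi$ near
$\sigma$, the function $\tilde Z$ is the germ $\sigma$ itself, and the remaining
assertions follow.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Infinitely many values}
Distinct germs can share a value, so the next statement does not follow from a
count of sheets.

\begin{Thm}\label{thm:values}
For every $u_0\in Y_0$, the function $\tilde Z$ is unbounded on the fiber over
$u_0$. In particular, it takes infinitely many values there.
\end{Thm}

\begin{proof}
Shifting $s$ and $t$ by $\pi$ shows that $Z$ is even, so its branches have the
same set of values at $u_0$ and at $-u_0$. Also $w(-u)=2-w(u)$, and $w\ne1$ on
$Y_0$. We may therefore assume that $w_0=w(u_0)$ has $\im w_0>0$ or lies in
$(1,\infty)$.

The complement of $W$ consists of $(-\infty,0]$ and the closed left half of the
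circle $\abs u=1/\sqrt3$, so $W\cap Y_0$ is connected. Since $w'(u_0)\neq0$,
there is a path in $Y_0$ from $\frac12$ to $u_0$ which, before its endpoint,
stays in $W$ and eventually has $\im w>0$. As $2\pi i\nu$ is a difference of
two branches of $f_0$, the germ $\nu$ continues along the whole path. Its final
value $\nu_0$ is the limit of~\eqref{eq:nu} as $w\to w_0$ along the path.

If $\arg w=\varphi\in(0,\pi)$, then $1-w\alpha^2$ and $1-w\beta^2$ have
arguments in $(\varphi-\pi,0]$. The integrand of~\eqref{eq:nu} then has
argument in $[\varphi,\pi)$, and so has positive imaginary part. This gives
$\im\nu_0>0$ when $\im w_0>0$. When $w_0>1$, the integrand tends to a positive
multiple of $i$ wherever $\beta^2<1/w_0<\alpha^2$. That part of the disk has
positive area, so Fatou's lemma again gives $\im\nu_0>0$.

Continue the germs~\eqref{eq:branches} along the path. Their final values are
a fixed nonzero number times $e^{-2\pi i n\nu_0}$, and these tend to infinity.
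\end{proof}

\subsection{The functional equation}
Clair's functional equation comes from the uniqueness of solutions
of~\eqref{eq:system} at $1/\sqrt3$, a fixed point of $u\mapsto\frac1{3u}$.

\begin{Thm}\label{thm:duality}
There is a holomorphic involution $\iota$ of $S_0$, covering
$u\mapsto\frac1{3u}$, with
\[ \tilde Z(\iota(\sigma))=27u^4\,\frac{1-u^2}{9u^2-1}\,\tilde Z(\sigma),
   \qquad u=\Pi(\sigma). \]
\end{Thm}

\begin{proof}
Continue $f$ to a neighborhood of $1/\sqrt3$. Put $g=f-(\log u)e_0$ and
$\lambda=3u+u^{-1}$. Then~\eqref{eq:system} becomes
\[ dg=(\lambda-T)^{-1}(e_0+Ng)\,d\lambda. \]
Since $\lambda(\frac1{3u})=\lambda(u)$, the function $g(\frac1{3u})$ is also a
solution. It agrees with $g(u)$ at $1/\sqrt3$, and so equals $g(u)$. Thus, for
this branch of $Z$, the function $u(1-u^2)Z(u)=e^{-g_0(u)}$ is invariant under
$u\mapsto\frac1{3u}$.

The map $u\mapsto v=\frac1{3u}$ preserves both $V$ and $Y_0$. For any germ
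$\zeta$ over $V$, define the germ $\iota\zeta$ by
\begin{equation}\label{eq:iota}
   v(1-v^2)\,(\iota\zeta)(v)=u(1-u^2)\,\zeta(u).
\end{equation}
This is a holomorphic involution of the space of germs over $V$. We have just
seen that it fixes a point of the component $\B$, so it preserves $\B$ and
$S_0$. Rearranging~\eqref{eq:iota} gives the stated equation.
\end{proof}

\subsection{Theta functions}
For comparison, we connect~\eqref{eq:deriv} with the explicit formula
of~\cite{clair}. The calculation is essentially Clair's, and nothing above
depends on it. Let $\theta_2,\theta_3,\theta_4$ be the theta constants with
nome $z^2$, and let $k=\theta_2^2/\theta_3^2=4z+O(z^3)$. Jacobi's
identities~\cite[Chapter 2]{borwein} state that, for small $z$,
\[ \sum_{n\ge0}\binom{2n}{n}^2\Bigl(\frac k4\Bigr)^{2n}=\theta_3^2,
   \qquad \frac{dk}{k}=\theta_4^4\,\frac{dz}{z}. \]
Relate small $u$ and $z$ by $k=4u/p$, so that $z\sim u$. The measure preserving
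map $(s,t)\mapsto(s+t,s-t)$ of the torus turns $a$ into $4\cos s\cos t$. Hence
$\avg{a^{2n}}=\binom{2n}{n}^2$, the odd moments vanish, and
$pr_0=\avg{(1-ka/4)^{-1}}=\theta_3^2$. By~\eqref{eq:Z} and~\eqref{eq:deriv},
\[ d\log\bigl(u(1-u^2)Z\bigr)=(1-3u^2)r_0\,\frac{du}{u}
   =pr_0\,\frac{dk}{k}=\theta_3^2\theta_4^4\,\frac{dz}{z}. \]
Integrating, with $Z(0)=1$, gives Clair's formula
\[ Z(u)=\frac{z\,e^{-F(z)}}{u(1-u^2)},\qquad
   F'(z)=\frac{1-\theta_3^2\theta_4^4}{z},\quad F(0)=0 \]
near the origin, and analytic continuation preserves it.

\end{document}
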